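\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CZF}{\ensuremath{\mathbf{CZF}}}
\newcommand{\PA}{\ensuremath{\mathbf{PA}}}
\newcommand{\EB}{\ensuremath{\mathbf{EB}}}
\newcommand{\WB}{\ensuremath{\mathbf{WB}}}
\newcommand{\REA}{\ensuremath{\mathbf{REA}}}
\newcommand{\ML}{\ensuremath{\mathbf{ML}_{1W}\mathbf{V}}}
\newcommand{\tv}[1]{[\![\,#1\,]\!]}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inl}{\operatorname{inl}}
\newcommand{\inr}{\operatorname{inr}}
\newcommand{\node}{\operatorname{sup}}

\title{Non-deterministic inductive definitions via Skolem hulls}
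\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of van den Berg's theorem that the principle NID of non-deterministic inductive definitions holds in the type-theoretic interpretation of constructive set theory. The generating sets are Skolem hulls, and neither relativised dependent choice nor a regular universe is needed to collect them into a set.
\end{abstract}

\section{Introduction}

In predicative mathematics the subsets of a set do not in general form a set. For a class of subsets, such as the points of a formal space, one can often make do with a set of generators instead. Van den Berg's NID principle \cite{berg13} provides generators for every class defined by rules of the form ``if all of $a$ is in, then something from $b$ is in''. Added to Aczel's set theory \CZF, it yields results in formal topology which Palmgren had obtained in type theory by means of regular universes (see \cite{palmgren06} and \cite[Section 5]{berg13}).

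The main theorem of \cite{berg13} justifies this principle. It says that NID follows from the presentation axiom and relativised dependent choice for W-types, and so is valid under Aczel's interpretation of \CZF{} in Martin-L\"of's type theory \ML{} \cite[Theorem 6.13 and Corollary 6.14]{berg13}. The proof builds a closed set in stages along a W-type, choosing a subset at every stage. Most of the work goes into finding, in advance, a set from which all these subsets can be drawn. This is done by iterating the Fullness axiom along a second W-type, making dependent choices from a class.

Here we arrange matters so that at most one \emph{element} is added at each stage. Given a closed set, we choose a single Skolem function for the rules and use it to evaluate terms. The evaluation is a partial function, and whether it is defined at a term is determined by its values at the immediate subterms. Partial functions of this kind form a set, by a recursion which uses no choice. These two observations prove the theorem, and they do so from weaker hypotheses: the word ``relativised'' can be deleted.

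Section 2 fixes the terminology and Section 3 contains the proof. In Section 4 we recover the statements of \cite{berg13}. Section 5 compares the argument with earlier ones and records what it borrows from them, and Section 6 mentions two questions.

\section{Rules, bases and W-types}

Our base theory is \CZF{} \cite{aczelrathjen01}. In particular, function spaces and products of set-indexed families of sets are sets. For a bounded formula $\varphi$ we write $\tv{\varphi}$ for its truth value $\{x \in \{0\} : \varphi\}$.

\begin{definition}[\cite{berg13}]
A \emph{rule} on a set $X$ is a pair $(a,b)$ of subsets of $X$. Given a set $\mathcal R$ of rules, a subset $Y \subseteq X$ is \emph{closed} if $b \cap Y$ is inhabited whenever $(a,b) \in \mathcal R$ and $a \subseteq Y$. The \emph{NID principle} is the following statement:
\begin{quote}
For all $X$ and $\mathcal R$ there is a set $G$ of closed sets such that, whenever $Y$ is closed and $y \in Y$, some $\beta \in G$ satisfies $y \in \beta \subseteq Y$.
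\end{quote}
\emph{Finitary NID} is its restriction to rules in which $a$ is finitely enumerable.
\end{definition}

A set is a \emph{base} if every surjection onto it has a section. The sets $\{0,\dots,n-1\}$ are bases, and we use two further standard facts.
\begin{enumerate}
\item[(B1)] If $A$ is a base and $(\forall a \in A)(\exists x)\,\varphi(a,x)$, then there is a function $f$ on $A$ with $\varphi(a,f(a))$ for all $a \in A$.
\item[(B2)] If $A$ and all $B_a$ are bases, then so is $\sum_{a \in A} B_a$.
\end{enumerate}
For (B1), Strong Collection gives a set of pairs $(a,x)$ satisfying $\varphi$ which projects onto $A$, and we split the projection. For (B2), given a surjection onto the sum, use (B1) to choose a section over each $B_a$.

A \emph{signature} is a set $L$ of operation symbols with a family $(B_\ell)_{\ell \in L}$ of sets, their arities. A symbol of empty arity is a \emph{constant}. The \emph{W-type} of the signature is the least class $W$ which contains $\node_\ell t := (\ell,t)$ for every $\ell \in L$ and $t\colon B_\ell \to W$. We call its elements \emph{terms}. In \CZF{} this class exists, and one may prove statements by induction and define sets by recursion on terms (see the treatment of inductive definitions in \cite{aczelrathjen01}). If $L$ and all $B_\ell$ are bases, we speak of a \emph{base signature}.

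We consider three axioms, of which the first is the presentation axiom.
\begin{description}
\item[\PA:] Every set is the image of a base.
\item[\EB:] If $A$ and $D$ are bases, then so is the exponential $A^D$.
\item[\WB:] The W-type of a base signature is a set.
\end{description}

\section{Proof of the NID principle}

This section is devoted to the following result.

\begin{theorem}\label{main}
$\CZF + \PA + \EB + \WB$ proves NID.
\end{theorem}

\subsection{Runs}

Consider a signature $(B_\ell)_{\ell \in L}$ whose W-type $W$ is a set, together with a set $Z$ and a family of maps $k_\ell\colon B_\ell \to Z$. We think of $k_\ell$ as the input which the symbol $\ell$ expects.

\begin{definition}
A \emph{run} is a partial function $h$ from $W$ to $Z$ such that, for every term $\node_\ell t$,
\[ \node_\ell t \in \dom h \iff h \circ t = k_\ell. \]
The equation on the right includes the assertion that $h \circ t$ is total.
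\end{definition}

We cannot form the set of all partial functions from $W$ to $Z$, since their domains are arbitrary subsets. For runs the situation is better.

\begin{lemma}[\CZF]\label{runs}
The runs form a set.
\end{lemma}

\begin{proof}
Define sets $P(w)$ by recursion on $w \in W$:
\[ P(\node_\ell t) = \bigcup_{s \in \prod_{i \in B_\ell} P(t(i))}
\bigl\{\, \im f \;:\; f\colon \tv{(\forall i \in B_\ell)\, k_\ell(i) \in s(i)} \to Z \,\bigr\}. \]
Let $h$ be a run and put $h[w] = \{z \in Z : (w,z) \in h\}$. We show by induction that $h[w] \in P(w)$. For $w = \node_\ell t$, the induction hypothesis allows us to take $s(i) = h[t(i)]$. The truth value in the display is then $p = \tv{h \circ t = k_\ell}$. Now $h[w]$ has at most one element, and it is inhabited exactly when $p$ is. So $p \times h[w]$ is a function $p \to Z$ with image $h[w]$, as required.

Hence every run is of the form $\{(w,z) : w \in W,\ z \in H(w)\}$ with $H \in \prod_{w \in W} P(w)$. These relations form a set, and being a run is a bounded condition.
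\end{proof}

\subsection{Skolem hulls}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal R$ be a set of rules on $X$.

\medskip\noindent
\emph{The generating set.} By \PA{} and (B1), choose a surjection $\pi\colon Z \to X$, an enumeration $(a_c,b_c)_{c \in C}$ of $\mathcal R$ and surjections $q_c\colon D_c \to a_c$, where $Z$, $C$ and all $D_c$ are bases. The set $\sum_{c \in C} Z^{D_c}$ is a base by \EB{} and (B2). So for each of its elements $(c,k)$ we may also choose a base $E(c,k)$ which maps onto $\tv{\pi \circ k = q_c}$. Thus
\begin{equation}\label{evidence}
E(c,k) \text{ is inhabited} \iff \pi \circ k = q_c.
\end{equation}
Take the signature with one constant $*$, which expects the empty input, and with a symbol $(c,k,e)$ of arity $D_c$ and expected input $k$ for all $c \in C$, $k \in Z^{D_c}$ and $e \in E(c,k)$. It is a base signature by (B2), so its W-type $W$ is a set. By Lemma \ref{runs},
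\[ G = \{\, \im(\pi \circ h) : h \text{ is a run and } \im(\pi \circ h) \text{ is closed} \,\} \]
is a set. Let $Y$ be closed and $y \in Y$. We must find $\beta \in G$ with $y \in \beta \subseteq Y$.

\medskip\noindent
\emph{The Skolem function.} Choose a base $S$ and a map $u\colon S \to Z$ with image $\pi^{-1}(Y)$. Then $\pi u$ maps $S$ onto $Y$; pick $s_0 \in S$ with $\pi u(s_0) = y$. The set
\[ J = \{\, (c,g,e) : c \in C,\ g \in S^{D_c},\ e \in E(c, u \circ g) \,\} \]
is a base by \EB{} and (B2). If $(c,g,e) \in J$, then $q_c = \pi \circ u \circ g$ by (\ref{evidence}). Therefore $a_c \subseteq Y$, and $b_c$ meets $Y$. So (B1) gives a function $\sigma\colon J \to S$ with
\begin{equation}\label{skolem}
\pi u(\sigma(c,g,e)) \in b_c \quad \text{for all } (c,g,e) \in J.
\end{equation}

\medskip\noindent
\emph{The hull.} Evaluate terms in $S$, reading $*$ as $s_0$ and $(c,k,e)$ as the partial operation $g \mapsto \sigma(c,g,e)$, defined when $u \circ g = k$. Precisely, define subsets $v[w] \subseteq S$ by recursion:
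\begin{align*}
v[*] &= \{s_0\}, \\
v[\node_{(c,k,e)} t] &= \Bigl\{\, \sigma(c,g,e) : g \in \prod_{d \in D_c} v[t(d)],\ u \circ g = k \,\Bigr\}.
\end{align*}
By induction each $v[w]$ has at most one element, so these sets determine a partial function $v$ from $W$ to $S$. It is defined at $*$, and it is defined at $\node_{(c,k,e)} t$ exactly when $u \circ v \circ t = k$. This says that $h = u \circ v$ is a run.

The set $\beta = \im(\pi \circ h)$ satisfies $y \in \beta \subseteq Y$, so we only have to check that it is closed. Suppose $a_c \subseteq \beta$. As $D_c$ is a base, there is a map $t\colon D_c \to \dom h$ with $\pi \circ h \circ t = q_c$. Put $k = h \circ t$ and use (\ref{evidence}) to pick $e \in E(c,k)$. Then $h$ is defined at $w = \node_{(c,k,e)} t$, and by (\ref{skolem})
\[ \pi h(w) = \pi u(\sigma(c, v \circ t, e)) \in b_c \cap \beta. \qedhere \]
\end{proof}

\begin{remark}
One would like to define $\sigma$ simply on the pairs $(c,g)$ with $\pi \circ u \circ g = q_c$, but a subset of a base need not be a base. The sets $E(c,k)$ repair this. Indexing them by maps into $Z$, rather than into $S$, makes the signature independent of $Y$.
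\end{remark}

\begin{corollary}\label{finitary}
$\CZF + \PA$ proves finitary NID.
\end{corollary}

\begin{proof}
In the proof above, choose each $D_c$ of the form $\{0,\dots,n-1\}$. We used \EB{} only with exponents $D_c$, and finite powers of a base are bases by (B2). Moreover, $W$ is now the union of the sets $W_0 = \emptyset$, $W_{m+1} = \sum_{\ell \in L} W_m^{B_\ell}$, so \WB{} is not needed either.
\end{proof}

\section{Predicative justification}

\subsection{Aczel's interpretation}

We understand the interpretation of \CZF{} in \ML{} as in \cite[Section 6.1]{berg13}, that is, as the one developed by Aczel in \cite{aczel78,aczel82,aczel86}, in the form in which he verifies the presentation axiom. We quote three of his results, on which \cite{berg13} relies as well.
\begin{enumerate}
\item The interpretation validates \CZF{} and \PA{} \cite{aczel78,aczel82}.
\item It validates the statement that bases are closed under exponentials \cite[Theorem 3.6]{aczel86}.
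\item It validates the statement that all W-types are sets: it validates the regular extension axiom \REA, of which this is a consequence \cite{aczel86}.
\end{enumerate}
These include the hypotheses of Theorem \ref{main}, so we obtain \cite[Corollary 6.14]{berg13} at once.

\begin{corollary}\label{valid}
Aczel's interpretation of \CZF{} in \ML{} validates NID. \qed
\end{corollary}

\subsection{Dependent choice for W-types}

Corollary \ref{valid} did not require dependent choice. To recover the axiomatic form of van den Berg's theorem too, we check that its hypotheses imply ours.

\begin{definition}
\emph{Dependent choice for W-types} says that the W-type $W$ of any base signature $(B_\ell)_{\ell \in L}$ is a set with the following property. For every set $S$ and every family of total relations $R_\ell \subseteq S^{B_\ell} \times S$, there is a function $h\colon W \to S$ with $(h \circ t, h(\node_\ell t)) \in R_\ell$ for all terms $\node_\ell t$. In the \emph{relativised} version, $S$ and the $R_\ell$ may be classes.
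\end{definition}

\begin{proposition}\label{dc}
Dependent choice for W-types implies \EB.
\end{proposition}

\begin{proof}
Let $A$ and $D$ be bases and let $\rho\colon M \to A^D$ be a surjection. Take the base signature with a constant for each $a \in A$ and one further operation, of arity $D$. Put $S = A + M$, and for $s\colon D \to S$ define $\bar s\colon D \to A$ by
\[ \bar s(d) = \begin{cases} a & \text{if } s(d) = \inl a, \\ \rho(m)(d) & \text{if } s(d) = \inr m. \end{cases} \]
For the constant $a$, allow only the value $\inl a$. For the operation, relate $s$ to those $\inr m$ with $\rho(m) = \bar s$. These relations are total, so dependent choice gives a function $h\colon W \to S$.

For $g \in A^D$, let $w_g$ be the term obtained by applying the operation to the constants $g(d)$. Then $h(w_g) = \inr m_g$ for a unique $m_g$, and $\rho(m_g) = \overline{{\inl} \circ g} = g$. So $g \mapsto m_g$ is a section of $\rho$.
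\end{proof}

Together with Theorem \ref{main}, this gives:

\begin{corollary}\label{axiomatic}
Over \CZF, the presentation axiom and dependent choice for W-types imply NID. \qed
\end{corollary}

This contains \cite[Theorem 6.13]{berg13}, which assumes the relativised version. It also contains \cite[Theorem 6.3]{berg13}, which assumes in addition a strengthening of \REA.

\begin{remark}
In \cite{berg13} a W-type is introduced as an initial algebra $W'$ in the category of sets. Under the hypotheses of either of these two theorems, this agrees with our convention for base signatures. It suffices to see that the class $W$ of terms is a set, since it is then an initial algebra. Under \REA{} we have noted this already. Relativised dependent choice along $W'$, applied to the class $W$ and the graphs of its operations, gives a homomorphism $W' \to W$. This is onto, by induction on terms and because the arities are bases. So $W$ is a set by Replacement.
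\end{remark}

\section{Comparison with earlier work}

The two proofs in \cite[Section 6]{berg13}, which draw on work of Aczel \cite{aczel06}, Ishihara and Palmgren, are the only earlier proofs of full NID that we know. Other work concerns fragments of the principle. Aczel, Ishihara, Nemoto and Sangu \cite{aczeletal15} derive from relativised dependent choice an axiom which is equivalent to finitary NID by \cite[Theorem 7.3]{berg13}; compare Corollary \ref{finitary}. Equivalents of the finitary principle and of weaker ones are studied in \cite{ishiharanemoto16,hirataetal19}.

Both proofs in \cite{berg13} depend on a set of subsets of $X$ which is closed under certain unions and has a fullness property. The first takes it from a union-closed separative regular set, whose existence is an extra assumption. The second constructs it with another collection square, another W-type and dependent choices in the class $\mathrm{Pow}(\mathrm{Pow}(X))$. Choice enters there because Fullness asserts that certain sets exist without singling them out. The relativised choice principle must then be validated by a separate argument in type theory, which is sketched in \cite[Theorem 6.2]{berg13}.

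In the present proof all of this is replaced by Lemma \ref{runs}. Once the witness $e$ is part of the operation symbol, a term has at most one value. Its possible values are then enumerated by function spaces, and these, being uniquely determined, can be iterated by plain recursion. No closure properties of the sets $P(w)$ have to be established, and Subset Collection is used only through Exponentiation.

Several ingredients are borrowed. Skolem hulls are classical. The use of a W-type whose arities are bases covering the premises of the rules comes from \cite{berg13}, as does the pattern of the final check that $\beta$ is closed. Trees serve as derivations for deterministic rules in van den Berg and Moerdijk's proof of the Set Compactness Theorem \cite{bergmoerdijk14}. Covering a set by a base, choosing operations on the base once and then iterating them is the usual way to derive dependent choice from \PA{} (see \cite{blass79}). It is applied to W-types in \cite[Theorem 6.2]{berg13}, which passes from \EB{} to dependent choice; Proposition \ref{dc} goes in the other direction. What we add is the signature which does not depend on the closed set, and the observation that its runs form a set.

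\section{Conclusion and open questions}

NID holds as soon as there are enough bases, bases are closed under exponentials and the terms over a base signature form a set. For finitary rules the first assumption suffices. We do not know whether \EB{} can be dropped for arbitrary rules. Nor does our argument, which needs a single-valued Skolem function, settle the question raised in \cite{berg13} whether NID and its consequences in formal topology go beyond $\CZF + \REA$.

\end{document}
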